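\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\def\pf{\noindent{\bf Proof. }}
\def\qed{\hfill$\Box$\medskip}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Functions in the unit ball of $\mathbb C^2$ which are $\mathcal M$-harmonic together with their squares}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Delta$ be the Moebius invariant Laplacian in the unit ball $B^n\subset\mathbb C^n$. Holomorphic and antiholomorphic functions satisfy $\Delta u=\Delta(u^2)=0$, and Rudin asked whether there are other solutions. There are none for $n=1$, and examples are known for $n\ge3$. We settle the remaining case $n=2$. Other solutions exist, and all of them are obtained from two explicit functions by automorphisms of the ball, conjugation and composition with entire functions. As a consequence, every solution in the Hardy class $h^2$, in particular every bounded solution, is holomorphic or antiholomorphic. The exponent $2$ is sharp.
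\end{abstract}

\section{Introduction and the main results}\label{S:intro}

If a complex function in the unit disc is harmonic together with its square, then it is holomorphic or antiholomorphic. Rudin \cite{R} asked whether this remains true in the ball $B^n$ for $\mathcal M$-harmonic functions, that is, for functions annihilated by the invariant Laplacian
$$\Delta=(1-|z|^2)\sum_{j,k}(\delta_{jk}-z_j\bar z_k)\frac{\partial^2}{\partial z_j\partial\bar z_k}.$$
Thus the question concerns the solutions of the system
\begin{equation}\label{E:main}
\Delta u=\Delta(u^2)=0\quad\text{in } B^n.
\end{equation}
In geometric language, these are the harmonic morphisms from the complex hyperbolic space to $\mathbb C$, see \cite{BW}.

Ahern and Rudin \cite{AR} showed that $\mathcal M$-harmonic products $f\bar g$, with $f,g$ holomorphic and nonconstant, exist for $n\ge3$ but not for $n=2$. For $n\ge3$ the product $z_2\bar z_3/|1-z_1|^2$ solves (\ref{E:main}), so the answer is negative there. For recent constructions in odd dimensions see \cite{Gu}.

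For $n=2$, Kim \cite{Kim} obtained the affirmative answer for functions which are $C^1$ up to the boundary. Wood \cite{W} described the local solutions in terms of Hermitian structures, and Ville \cite{V} extended these structures across critical points. As far as we know, it has remained undecided whether any solution other than the obvious ones exists in the whole of $B^2$. In this article we find all solutions.

We first introduce the notation. A solution of (\ref{E:main}) will be called {\it exceptional} if it is neither holomorphic nor antiholomorphic. Besides $(z_1,z_2)$, we use in $B^2$ the Cayley coordinates
$$z=x+iy=\frac{z_2}{1-z_1},\qquad w=\frac{1+z_1}{2(1-z_1)},$$
in which the ball is given by $\rho:=2\Re w-|z|^2>0$. Put
$$m=\Re w+\tfrac12,\qquad r=\sqrt{m^2-|z|^2},\qquad s=\sqrt{2\Re w-y^2}.$$
Since $r^2=(m-1)^2+\rho$ and $s^2=x^2+\rho$, the functions
\begin{equation}\label{E:UW}
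U=\frac{z}{m+r}\,e^{\,r-i\Im w},\qquad W=xs+i\Im\Big(w+\frac{z^2}{2}\Big)
\end{equation}
are real-analytic in $B^2$. Both turn out to be exceptional solutions, so Rudin's question has a negative answer for $n=2$ as well. Our main result says that there are essentially no other counterexamples. No growth or boundary condition is imposed.

\begin{theorem}\label{T:main}
A function $u$ in $B^2$ is an exceptional solution of (\ref{E:main}) if and only if $u$ or $\bar u$ has one of the forms
$$g\circ U\circ\varphi,\qquad g\circ W\circ\varphi,$$
where $g$ is a nonconstant entire function and $\varphi$ is a holomorphic automorphism of $B^2$.
\end{theorem}

Denote by $h^p$ the class of $\mathcal M$-harmonic functions whose $L^p$ means over the spheres centered at the origin are bounded. Theorem \ref{T:main} allows us to replace the smoothness assumption of \cite{Kim} by a sharp integrability condition.

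\begin{theorem}\label{T:hardy}
If $u\in h^2$ satisfies (\ref{E:main}) in $B^2$, then $u$ is holomorphic or antiholomorphic. On the other hand, $W\in h^p$ for all $p<2$.
\end{theorem}

One step of the proof (Step 4 in Section \ref{S:proof}) uses an idea from Agranovsky's theorem on two bunches of complex lines \cite{Agr}. When a family of lines is invariant under rotations about a complex line, the axis, the unknown function can be studied one Fourier mode at a time, and regularity on the axis decides which modes survive.

In our problem no family of lines is given, and the equations are nonlinear. We proceed as follows. An exceptional solution defines a field of complex lines in the ball, and once this field is fixed the equations become linear. From the field we construct a bounded $\mathcal M$-harmonic function. The maximum principle for this function implies that the lines are eigenlines of one constant Hermitian form; bunches correspond to forms of rank one. This is done in Section \ref{S:lemmas}. In Section \ref{S:proof} we go through the possible forms. The behavior on the axes excludes all but two of them, and these two give $U$ and $W$.

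\section{Some lemmas}\label{S:lemmas}

We identify a point of $B^2$ with the line spanned by $(1,z_1,z_2)$ in $\mathbb C^3$, equipped with the Hermitian form $\langle v,v\rangle=-|v_0|^2+|v_1|^2+|v_2|^2$, linear in the first argument. Automorphisms of the ball are induced by the isometries of this form. A {\it frame} is a smooth local choice of orthogonal vectors $e_0,e_1,e_2$, with squares $-1,1,1$, such that $e_0$ represents the point. The differential of $e_0$ identifies the tangent space with $e_0^\perp$. Write $de_j=\sum_i\omega_{ij}e_i$, so that
$$\omega=\begin{pmatrix}\omega_{00}&\xi&\bar\eta\\ \bar\xi&\omega_{11}&-\bar\gamma\\ \eta&\gamma&\omega_{22}\end{pmatrix},\qquad d\omega=-\omega\wedge\omega,$$
with imaginary diagonal entries. The forms $\bar\xi,\eta$ are a unitary basis of $(1,0)$-forms for the invariant metric. Put $\phi=\omega_{11}-\omega_{00}$ and $\psi=\omega_{22}-\omega_{00}$.

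We say that a function or form $h$ has {\it weight} $(j,k)$ if the change $e_l\mapsto e^{i\theta_l}e_l$ multiplies it by $e^{-ij(\theta_1-\theta_0)-ik(\theta_2-\theta_0)}$. Then $Dh=dh+(j\phi+k\psi)\wedge h$ has the same weight. The weights of $\xi,\eta,\gamma$ are $(-1,0)$, $(0,1)$, $(-1,1)$, and the structure equations read
\begin{equation}\label{E:str}
\begin{gathered}
D\xi=\gamma\wedge\bar\eta,\qquad D\eta=-\gamma\wedge\bar\xi,\qquad D\gamma=\xi\wedge\eta,\\
d\phi=2\xi\wedge\bar\xi-\eta\wedge\bar\eta-\gamma\wedge\bar\gamma,\qquad
d\psi=\xi\wedge\bar\xi-2\eta\wedge\bar\eta+\gamma\wedge\bar\gamma .
\end{gathered}
\end{equation}
The derivatives of a function are defined by $Dh=h_1\xi+h_2\eta+h_{\bar1}\bar\xi+h_{\bar2}\bar\eta$, and $h_{\bar21}$ means $(h_{\bar2})_1$. Let $a,b$ be the coefficients of $\xi,\eta$ in $\gamma$.

For $h$ of weight zero,
$$\partial\bar\partial h=d(h_1\xi+h_{\bar2}\bar\eta)=-d(h_{\bar1}\bar\xi+h_2\eta).$$
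The coefficients of $\bar\xi\wedge\xi$ and $\eta\wedge\bar\eta$ in this form are $h_{\bar11}-ah_2$ and $h_{\bar22}+bh_1$. Their sum is $\Delta h$. Hence
\begin{equation}\label{E:lap}
\begin{gathered}
\Delta h=h_{\bar11}+h_{\bar22}-ah_2+bh_1,\\
\Delta(h^2)=2h\Delta h+2(h_1h_{\bar1}+h_2h_{\bar2}).
\end{gathered}
\end{equation}

In Lemmas \ref{L:field}--\ref{L:K}, $u$ is an exceptional solution. It is real-analytic, so the open set $G$ where $\partial u\ne0$ and $\bar\partial u\ne0$ is dense. The first lemma is essentially a case of the results of Wood \cite{W} and Ville \cite{V}. We include a direct proof.

\begin{lemma}\label{L:field}
The field of complex lines $\ker\partial u$ extends from $G$ to a real-analytic line field $\mathcal L_u$ on $B^2$. In any frame with $e_1\in\mathcal L_u$,
\begin{equation}\label{E:field}
du=u_1\xi+u_2\eta,\qquad\gamma=a\xi+b\eta,\qquad bu_1=au_2 .
\end{equation}
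Moreover, $ab\ne0$ on a dense set, and $\mathcal L_{\bar u}=\mathcal L_u^\perp$.
\end{lemma}

\pf We begin on $G$. There $u_{\bar1}=0$ and $u_2\ne0$, so (\ref{E:lap}) gives $u_{\bar2}=0$ and $bu_1=au_2$. Also $u_1\ne0$. With $\sigma=u_1\bar\eta-u_2\bar\xi$ we have
\begin{gather*}
0=d^2u=Du_1\wedge\xi+Du_2\wedge\eta+\gamma\wedge\sigma,\\
D\sigma=Du_1\wedge\bar\eta-Du_2\wedge\bar\xi-\bar\gamma\wedge du .
\end{gather*}
The coefficient of $\bar\xi\wedge\bar\eta$ in the first line, together with $bu_1=au_2$, shows that $\gamma=\mu\,du+\nu\sigma$ for some functions $\mu,\nu$.

Suppose that $\nu\neq0$ on an open set. We compute there modulo $du$ and $\sigma$, so that $\xi,\bar\eta$ form a basis. Put $\kappa=Du_1/u_1-Du_2/u_2$. The two lines above give $\kappa\wedge\xi\equiv0$ and $D\sigma\equiv u_1\kappa\wedge\bar\eta$. Since $\nu D\sigma\equiv D\gamma=\xi\wedge\eta\equiv0$, we obtain $D\sigma\equiv0$ and $\kappa\equiv0$, and therefore $d\kappa\equiv0$. But
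$$d\kappa=d\phi+d\psi=3(\xi\wedge\bar\xi-\eta\wedge\bar\eta)\equiv6(u_1/u_2)\,\xi\wedge\bar\eta\not\equiv0 .$$
Thus $\nu=0$, and (\ref{E:field}) holds on $G$.

Next we extend the field to an arbitrary point, which we may take to be the origin. Fix a real-analytic frame $e_0,f_1,f_2$ near $0$ such that the $(1,0)$-fields $Z_1,Z_2$ corresponding to $f_1,f_2$ equal $\partial_j=\partial/\partial z_j$ at $0$. In the factorial ring $\mathcal O$ of convergent power series in $z_j,\bar z_j$, write $(Z_2u,-Z_1u)$ as a multiple of a pair $t=(t_1,t_2)$ with coprime entries. On $G$ the vector $t_1f_1+t_2f_2$ spans $\ker\partial u$, so it suffices to show that $t(0)\ne0$.

For $\pi\in\mathbb C^2$ let
$$L_\pi=\pi_1Z_1+\pi_2Z_2,\qquad L'_\pi=\pi_2\bar Z_1-\pi_1\bar Z_2.$$
On $G$ the forms $\xi,\eta$ vanish on $L_t,L'_t$, and hence so do $du$ and $\gamma$. The form $\gamma$ is a nonzero multiple of $\det(t,\nabla t)$, where $\nabla t=dt+\Gamma t$ and $\Gamma_{ij}=\langle df_j,f_i\rangle$. So the quadratic forms in $\pi$
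$$\det(\pi,\nabla_{L_\pi}t),\qquad\det(\pi,\nabla_{L'_\pi}t)$$
vanish at $\pi=t$. By Gauss' lemma they are divisible by $\det(\pi,t)$ in $\mathcal O[\pi]$.

Assume that $t$ vanishes at $0$ to order $k\ge1$, and from now on let $t$ denote its homogeneous part of degree $k$. By the divisibility, the two quadratic forms have no terms of degree $k-1$. This means that
$$\partial_2t_1=\bar\partial_1t_1=\partial_1t_2=\bar\partial_2t_2=0,\qquad
\partial_1t_1=\partial_2t_2=:c,\qquad\bar\partial_1t_2=-\bar\partial_2t_1=:c'.$$
As $t_1$ and $t_2$ depend on disjoint sets of variables, $c$ and $c'$ are constants. Hence $t=(cz_1-c'\bar z_2,\ cz_2+c'\bar z_1)$, which is an invertible real-linear change of coordinates. In these coordinates the leading parts of $L_t,L'_t$ are $c\mathcal E-\bar c'\mathcal F$ and $c'\mathcal E+\bar c\mathcal F$, where
$$\mathcal E=t_1\partial_{t_1}+t_2\partial_{t_2},\qquad\mathcal F=t_2\partial_{\bar t_1}-t_1\partial_{\bar t_2}.$$
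So $\mathcal E$ and $\mathcal F$ annihilate the lowest homogeneous term of $u-u(0)$. A polynomial annihilated by $\mathcal E$ depends only on $\bar t$, and if $\mathcal F$ annihilates it too, it is constant. This contradiction proves the extension, and (\ref{E:field}) holds everywhere by continuity.

On $G$ the functions $a,b$ have the same zeros. They cannot both vanish on an open set, because $D\gamma\ne0$. Finally, $\partial\bar u=\overline{u_1}\,\bar\xi$ gives the last assertion. \qed

From now on we use only frames with $e_1\in\mathcal L_u$. The weights of $a$ and $b$ are $(0,1)$ and $(-1,0)$. Put $\tau=a\bar\eta-b\bar\xi$. The equation $D\gamma=\xi\wedge\eta$ becomes $(Da-a\tau)\wedge\xi+(Db-b\tau)\wedge\eta=\xi\wedge\eta$. Therefore
\begin{equation}\label{E:ab}
Da=P\xi+R\eta+a\tau,\qquad Db=(R+1)\xi+Q\eta+b\tau
\end{equation}
for some functions $P,Q,R$. The form $\tau$ and the functions $R$,
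$$S=|a|^2+|b|^2,\qquad E=|P|^2+|Q|^2+|R|^2+|R+1|^2$$
have weight zero, so they are defined in the whole ball. Note that $E\ge1/2$. We also put
$$X=bP+2a(R+1),\qquad Y=aQ+2bR,\qquad H=PQ+2R(R+1).$$

\begin{lemma}\label{L:identities}
We have $\Delta R=0$, $\Delta S=E-S$ and $\Delta(S^2)\ge S^3-2S^2$.
\end{lemma}

\pf For $h$ of weight $(j,k)$, the identity $D^2h=(j\,d\phi+k\,d\psi)h$ gives $h_{12}=h_{21}$ and
\begin{align}
h_{\bar11}-h_{1\bar1}-ah_2+\bar ah_{\bar2}&=\big(2j+k+(k-j)|a|^2\big)h,\notag\\
h_{\bar22}-h_{2\bar2}+bh_1-\bar bh_{\bar1}&=\big(-j-2k+(k-j)|b|^2\big)h,\notag\\
h_{\bar12}-h_{2\bar1}-bh_2-\bar ah_{\bar1}&=(k-j)\bar ab\,h,\notag\\
h_{\bar21}-h_{1\bar2}+ah_1+\bar bh_{\bar2}&=(k-j)a\bar b\,h.\label{E:comm}
\end{align}
Taking $h=a$ and $h=b$, we find
\begin{equation}\label{E:PQR}
\begin{gathered}
P_2=R_1,\quad P_{\bar1}=-X,\quad P_{\bar2}=3aP,\qquad R_{\bar1}=-Y,\quad R_{\bar2}=X,\\
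Q_1=R_2,\quad Q_{\bar1}=-3bQ,\quad Q_{\bar2}=Y.
\end{gathered}
\end{equation}
It follows that
\begin{equation}\label{E:hess}
R_{\bar22}=H+bR_1+2aR_2,\qquad R_{\bar11}=-H-2bR_1-aR_2,
\end{equation}
and $\Delta R=0$ by (\ref{E:lap}). Further, by (\ref{E:ab}),
\begin{equation}\label{E:dS}
S_{\bar1}=a\bar P+b(\bar R+1)-bS,\qquad S_{\bar2}=a\bar R+b\bar Q+aS.
\end{equation}
Differentiating once more, we get
\begin{align*}
S_{\bar11}&=|P|^2+|R+1|^2-a\bar X-b\bar Y-(R+1)S-bS_1,\\
S_{\bar22}&=|R|^2+|Q|^2+a\bar X+b\bar Y+RS+aS_2,
\end{align*}
whence $\Delta S=E-S$. By (\ref{E:dS}) and the Cauchy inequality,
$$S^3\le2SE+2|S_{\bar1}|^2+2|S_{\bar2}|^2=\Delta(S^2)+2S^2.$$
\qed

The next lemma is the place where it matters most that $u$ is defined in the entire ball.

\begin{lemma}\label{L:real}
The function $R$ is real-valued, and $-1\le R\le0$.
\end{lemma}

\pf Let $B'\subset B^2$ be the concentric ball of radius $1/2$. We first bound $S$ by the argument of Keller and Osserman \cite{Ke,Os}. For a large absolute constant $C$, the function $\Phi=C(1-4|z_1|^2-4|z_2|^2)^{-4}$ satisfies $\Delta\Phi+2\Phi<\Phi^{3/2}$ in $B'$. The ratio $S^2/\Phi$ attains its maximum $\kappa>0$ inside $B'$. At the point of maximum,
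$$(\kappa\Phi)^{3/2}=S^3\le\Delta(S^2)+2S^2\le\kappa(\Delta\Phi+2\Phi)<\kappa\Phi^{3/2}.$$
So $\kappa<1$ and $S(0)^2\le C$. Replacing $u$ by $u\circ\varphi$, with $\varphi$ an automorphism, replaces $R,S,E$ by their compositions with $\varphi$. Hence $S^2\le C$ everywhere.

For a test function $\chi$ and the invariant measure $d\mu$, Lemma \ref{L:identities} gives
$$\int\chi E\,d\mu=\int(\Delta\chi+\chi)S\,d\mu .$$
Take first $\chi\ge0$ equal to $1$ on $B'$. Then take $\chi\ge0$, $\chi\not\equiv 0$, supported in $B'$, and use $E\ge1/2$. We obtain absolute constants $C',C''$ with
\begin{equation}\label{E:int}
\int_{B'}E\,d\mu\le C',\qquad\int_{B'}S\,d\mu\ge C''>0 .
\end{equation}
The first inequality and the mean value property bound $|R(0)|$. By invariance, $R$ is bounded in $B^2$.

Fix $c\in\mathbb C$ and choose automorphisms $\varphi_l$ with $|R(\varphi_l(0))-c|\to\sup|R-c|$. A subsequence of the bounded $\mathcal M$-harmonic functions $R\circ\varphi_l$ converges on compact sets, with all derivatives. By the maximum principle the limit is a constant $R_*$.

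Consider our quantities for the solutions $u\circ\varphi_l$ along this subsequence. The forms $dR$ and $\partial\bar\partial R$ tend to zero uniformly on $B'$, and $a,b$ are bounded. Since $R_{\bar22}+bR_1$ is a coefficient of $\partial\bar\partial R$, formulas (\ref{E:PQR}) and (\ref{E:hess}) show that $|X|,|Y|,|H|\to0$ uniformly on $B'$. By the definitions of $X,Y,H$,
\begin{align*}
a\big(6R(R+1)-H\big)&=2RX-PY,\\
b\big(6R(R+1)-H\big)&=2(R+1)Y-QX,
\end{align*}
so that $S\,|6R(R+1)-H|^2\le4E(|X|^2+|Y|^2)$. Integrating over $B'$ and using (\ref{E:int}), we conclude that $R_*(R_*+1)=0$.

Thus $|R-c|\le\max(|c|,|c+1|)$ in $B^2$ for every $c$. For $c=-\frac12+i\theta$ this says that $|R+\frac12|^2-2\theta\Im R\le\frac14$. As $\theta\in\mathbb R$ is arbitrary, the lemma follows. \qed

\begin{lemma}\label{L:PQ}
We have $P=-2a\bar b$, $Q=2\bar ab$ and $-1<R<0$.
\end{lemma}

\pf Put $N=P+2a\bar b$ and $M=Q-2\bar ab$. Their weights are $(1,1)$ and $(-1,-1)$. Since $R$ is real, $R_1=-\bar Y$ and $R_2=\bar X$. Now (\ref{E:ab}) and (\ref{E:PQR}) give
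\begin{equation}\label{E:MN}
\begin{aligned}
N_2&=-\bar a\bar M,& N_{\bar1}&=-bN,& N_{\bar2}&=a(3N+2\bar M),\\
M_1&=\bar b\bar N,& M_{\bar2}&=aM,& M_{\bar1}&=-b(3M+2\bar N).
\end{aligned}
\end{equation}
For $h=M$, identity (\ref{E:comm}) reduces to $MN-\bar M\bar N=0$. So $T=MN$ is real, and
\begin{gather}
T_{\bar2}=a(4T+2|M|^2),\qquad T_1=\overline{T_{\bar1}}=-\bar b(4T+2|N|^2),\label{E:T}\\
(|M|^2)_1=-\bar b(3|M|^2+T),\qquad(|N|^2)_{\bar2}=a(3|N|^2+T).\notag
\end{gather}
Substituting these in (\ref{E:comm}) for $h=T$, we obtain
\begin{align*}
0&=P(4T+2|M|^2)+\bar Q(4T+2|N|^2)+4a\bar b(|M|^2-|N|^2)\\
&=N(4T+2|M|^2)+\bar M(4T+2|N|^2)=6T(N+\bar M).
\end{align*}

Suppose that $T\ne0$ on an open set. There $\bar M=-N\neq 0$, and (\ref{E:MN}) becomes $DN=N(\tau+\bar\tau)$. Applying $D$ we get $3(\xi\wedge\bar\xi-\eta\wedge\bar\eta)=d(\tau+\bar\tau)$. This is impossible, because the left side is imaginary and nonzero while the right side is real. Hence $T\equiv0$. Since $ab\ne0$ on a dense set, (\ref{E:T}) yields $M=N=0$.

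In particular $X=2a(R+1-|b|^2)$ and $Y=2b(R+|a|^2)$. If $R$ took the value $0$ or $-1$, it would be constant by the maximum principle. Then $X=Y=0$, which would give $ab\equiv0$. \qed

For a self-adjoint operator $K$ in $(\mathbb C^3,\langle\,,\rangle)$, the {\it compression} of $K$ at a point of the ball is the Hermitian operator in $e_0^\perp$ defined by the form $\langle Kv,v\rangle$. The relation between such compressions, Killing fields and Hermitian structures is familiar in differential geometry, cf.\ \cite{AG,Br}.

\begin{lemma}\label{L:K}
There are a constant self-adjoint operator $K$ and real functions $\lambda_0,\lambda_1,\lambda_2$ in $B^2$, with $\delta=\lambda_1-\lambda_2>0$, such that
\begin{equation}\label{E:K}
\begin{gathered}
Ke_0=\lambda_0e_0+\delta\bar be_1+\delta ae_2,\\
Ke_1=\lambda_1e_1-\delta be_0,\qquad Ke_2=\lambda_2e_2-\delta\bar ae_0 .
\end{gathered}
\end{equation}
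In particular, the compression of $K$ has two distinct eigenvalues at every point, and its eigenlines are $\mathcal L_u$ and $\mathcal L_{\bar u}$.
\end{lemma}

\pf By (\ref{E:str}) and (\ref{E:ab}),
$$d\tau=(P\xi+R\eta)\wedge\bar\eta-\big((R+1)\xi+Q\eta\big)\wedge\bar\xi+\gamma\wedge\bar\gamma .$$
This form is imaginary, since $R$ is real and $Q=-\bar P$. So there is a function $\delta>0$ in $B^2$ with $d\delta=-\delta(\tau+\bar\tau)$. For the real function $V=R-|a|^2+|b|^2$, formulas (\ref{E:ab}), (\ref{E:PQR}) and Lemma \ref{L:PQ} give $V_1=\bar b(1-V)$ and $V_2=\bar a(V+2)$. Set
$$\lambda_1=\tfrac13\delta(V+2),\qquad\lambda_2=\tfrac13\delta(V-1),\qquad\lambda_0=-\lambda_1-\lambda_2 .$$
Then (\ref{E:K}) defines at each point a self-adjoint operator of trace zero, independent of the frame. We have
\begin{gather*}
d\lambda_1=\delta(\bar b\xi+b\bar\xi),\qquad d\lambda_2=\delta(\bar a\eta+a\bar\eta),\qquad(\lambda_1-\lambda_2)\gamma=\delta(a\xi+b\eta),\\
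D(\delta a)=(\lambda_2-\lambda_0)\eta-\delta\bar b\gamma,\qquad D(\delta b)=(\lambda_1-\lambda_0)\xi+\delta\bar a\gamma .
\end{gather*}
These are the entries $11$, $22$, $21$, $20$, $01$ of the equation $d\mathbf K+[\omega,\mathbf K]=0$ for the matrix $\mathbf K$ of $K$ in the frame. The other entries follow from self-adjointness and the vanishing of the trace. Hence $K$ is constant. \qed

We now turn to the functions (\ref{E:UW}). The Cayley coordinates correspond to linear coordinates in $\mathbb C^3$ in which $\langle v,v\rangle=|v_1|^2-2\Re(v_2\bar v_0)$ and a point is represented by $(1,z,w)$. An orthonormal basis of its orthogonal complement is
$$f_1=(0,1,\bar z),\qquad f_2=\rho^{-1/2}(1,z,w-\rho).$$
These vectors correspond to the fields $Z=\partial_z+\bar z\partial_w$ and $-\sqrt\rho\,\partial_w$, up to a common factor. A Hermitian form in $v_0,v_1$ alone is determined by its value $p(z)$ at $(1,z)$. In the basis $f_1,f_2$ its compression is
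\begin{equation}\label{E:Kp}
K_p=\begin{pmatrix}p_{z\bar z}&p_{\bar z}/\sqrt\rho\\ p_z/\sqrt\rho&p/\rho\end{pmatrix}.
\end{equation}

\begin{lemma}\label{L:examples}
The functions $U$ and $W$ are exceptional solutions. The field $\mathcal L_U$ consists of eigenlines of $K_p$ for $p=1-|z|^2$, and $\mathcal L_W$ consists of eigenlines of $K_p$ for $p=2\Re z$.
\end{lemma}

\pf In the Cayley coordinates, system (\ref{E:main}) is
\begin{gather}
u_{z\bar z}+(\bar zu_{w\bar z}+zu_{z\bar w})+2\Re w\;u_{w\bar w}=0,\label{E:c1}\\
Zu\,\bar Zu+\rho\,u_wu_{\bar w}=0.\label{E:c2}
\end{gather}
It is preserved when $u$ is replaced by a holomorphic function of $u$. So for $U$ it suffices to check it for the branches of $\Lambda=\log U$ at points with $z\ne0$. Put $\alpha=m+r$ and $\beta=m-r$. Then $\alpha\beta=|z|^2$, $(\alpha-1)(1-\beta)=\rho$, and
$$\Lambda_w=\frac{\beta-1}{2r},\quad\Lambda_{\bar w}=\frac{\alpha-1}{2r},\quad
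z\Lambda_z=\frac{\alpha-|z|^2}{2r},\quad\bar z\Lambda_{\bar z}=\frac{\beta-|z|^2}{2r}.$$
Hence $zZ\Lambda=\alpha(1-\beta)^2/(2r)$ and $\bar z\bar Z\Lambda=\beta(\alpha-1)^2/(2r)$, which gives (\ref{E:c2}). With $q=(m-|z|^2)/(4r^3)$, the three terms of (\ref{E:c1}) equal
$$q-\frac1{2r},\qquad\frac1{2r}-2mq,\qquad(2m-1)q,$$
and their sum is zero.

For $W$ we have
$$W_w=\frac{x+s}{2s},\quad W_{\bar w}=\frac{x-s}{2s},\quad ZW=\frac{(s+x)^2}{2s},\quad\bar ZW=\frac{(s-x)^2}{2s},$$
and (\ref{E:c2}) follows from $s^2-x^2=\rho$. The three terms of (\ref{E:c1}) equal $-q'$, $2q'$, $-q'$, where $q'=x(s^2+y^2)/(4s^3)$. Both solutions are exceptional, since $\Lambda_w\Lambda_{\bar w}\ne0$ and $W_wW_{\bar w}\ne0$.

The line $\ker\partial u$ is spanned by $\sqrt\rho\,u_wf_1+(Zu)f_2$. For $U$ this vector is proportional to $(\sqrt\rho\,z,\ \alpha(\beta-1))$, and for $W$ to $(\sqrt\rho,\ s+x)$. These are eigenvectors of the respective matrices (\ref{E:Kp}), with eigenvalues $1/(\alpha-1)$ and $1/(s-x)$. \qed

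\section{Proof of Theorem \ref{T:main}}\label{S:proof}

By Lemma \ref{L:examples} and the invariance of (\ref{E:main}), all the functions listed in the theorem are exceptional solutions. Conversely, let $u$ be an exceptional solution and let $K$ be the operator of Lemma \ref{L:K}.

\medskip\noindent
{\it Step 1: $K$ has no eigenvector with negative square.} Such a vector would represent a point $o\in B^2$ at which $a=b=0$, and hence $P=Q=0$. Choose coordinates $\zeta_1,\zeta_2$ centered at $o$, with $d\zeta_1=\xi$ and $d\zeta_2=\eta$ at $o$. By (\ref{E:ab}),
$$a=R(o)\zeta_2+O(|\zeta|^2),\qquad b=(R(o)+1)\zeta_1+O(|\zeta|^2).$$
By (\ref{E:field}), the lowest homogeneous term of $u-u(o)$ is a polynomial in $\zeta_1,\zeta_2$ alone, annihilated by
$$(R(o)+1)\zeta_1\partial_{\zeta_1}-R(o)\zeta_2\partial_{\zeta_2}.$$
This operator multiplies the mode $\zeta_1^j\zeta_2^k$ by $j(R(o)+1)-kR(o)$. Since $-1<R(o)<0$, a nonconstant mode in its kernel would have exponents of opposite signs, that is, a pole on one of the two axes. A polynomial contains no such modes, and we have a contradiction.

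It follows that $K$ has a null eigenvector. Indeed, whenever we meet an eigenvector with positive square we can pass to its orthogonal complement, which is invariant, and two such steps would produce an eigenvector with negative square. After composing $u$ with an automorphism, we may assume that the null eigenvector is $(0,0,1)$ in the Cayley coordinates. Let $\lambda$ be its eigenvalue.

\medskip\noindent
{\it Step 2: $\lambda$ is real.} Otherwise $\bar\lambda$ is another eigenvalue, also with a null eigenvector. The automorphisms act doubly transitively on the sphere, so we may assume that $K=\operatorname{diag}(\bar\lambda,\kappa,\lambda)$ with $\kappa$ real. On the axis $z=0$ the compression is diagonal in the basis $f_1,f_2$, with entries $\kappa$ and $\Re(\bar\lambda w)/\Re w$. The second entry takes all real values. So the eigenvalues coincide somewhere, contrary to Lemma \ref{L:K}.

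\medskip\noindent
{\it Step 3: normal forms.} Replace $K$ by $K-\lambda I$. Now $\langle Kv,v\rangle$ is a nonzero Hermitian form in $v_0,v_1$, described by a polynomial $p(z)$. The automorphisms
$$(z,w)\mapsto(z+c,\ w+\bar cz+|c|^2/2),\qquad(z,w)\mapsto(cz,\ |c|^2w)$$
reduce $p$, up to a nonzero real factor, to one of
$$1,\qquad|z|^2,\qquad1+|z|^2,\qquad1-|z|^2,\qquad2\Re z .$$
In the first two cases $K$ has rank one. Then $\langle Ke_1,e_2\rangle=0$ forces $Ke_1=0$ or $Ke_2=0$ at each point. By (\ref{E:K}) this gives $ab\equiv0$, contrary to Lemma \ref{L:field}. In the third case the matrix (\ref{E:Kp}) is the identity at $z=0$, $\rho=1$, contrary to Lemma \ref{L:K}.

In the two remaining cases, let $F=U$ and $F=W$ respectively. By Lemmas \ref{L:K} and \ref{L:examples} and the connectedness of the ball, $\mathcal L_F$ coincides with $\mathcal L_u$ or with $\mathcal L_{\bar u}$. Conjugating $u$ if necessary, we may assume $\mathcal L_F=\mathcal L_u$. By (\ref{E:field}), $du$ and $dF$ are then multiples of the same form $\gamma$ on a dense set. So $u$ satisfies the linear equation
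\begin{equation}\label{E:lin}
du\wedge dF=0 .
\end{equation}

\noindent
{\it Step 4: the case $F=U$.} Here we argue as in \cite{Agr}. Since $U(e^{i\theta}z,w)=e^{i\theta}U(z,w)$, equation (\ref{E:lin}) is invariant under rotations about the axis $z=0$. Hence it holds for each Fourier component
$$u^{(\nu)}(z,w)=\frac1{2\pi}\int_0^{2\pi}u(e^{i\theta}z,w)e^{-i\nu\theta}\,d\theta,\qquad\nu\in\mathbb Z .$$
Off the axis, the function $c_\nu=u^{(\nu)}U^{-\nu}$ is rotation invariant and $dc_\nu\wedge dU=0$. Contraction with the generator of the rotations gives $U\,dc_\nu=0$. The complement of the axis is connected, so $c_\nu$ is a constant.

The function $U$ vanishes on the axis, while $u^{(\nu)}$ is continuous there. Therefore $c_\nu=0$ for $\nu<0$, and
$$u=\sum_{\nu\ge0}c_\nu U^\nu$$
at every point. As $U$ is unbounded, $g(\zeta)=\sum c_\nu\zeta^\nu$ is entire, and $u=g\circ U$.

\medskip\noindent
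{\it Step 5: the case $F=W$.} The functions $\zeta=W$, $s$ and $y$ are global smooth coordinates, in which the ball is
$$\zeta\in\mathbb C,\qquad s>|\Re\zeta|^{1/2},\qquad y\in\mathbb R.$$
Equation (\ref{E:lin}) says that $u_s=u_y=u_{\bar\zeta}=0$. The level sets of $\zeta$ are connected, so $u=g\circ W$ with $g$ entire. This proves Theorem \ref{T:main}.

\section{Proof of Theorem \ref{T:hardy}}\label{S:hardy}

The functions $U$ and $W$ extend continuously to $\overline{B^2}\setminus\{(1,0)\}$, and automorphisms preserve $L^2(\partial B^2)$. By Theorem \ref{T:main} and Fatou's lemma, it is enough to show that for a nonconstant entire $g$ neither $g\circ U$ nor $g\circ W$ belongs to $L^2(\partial B^2)$.

In the coordinates $x,y,t=\Im w$, the area measure of the sphere is a constant multiple of $|w+\frac12|^{-4}dx\,dy\,dt$, where $\Re w=|z|^2/2$. By Parseval's identity there is $c>0$ such that
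\begin{equation}\label{E:mean}
\int_0^{2\pi}|g(e^{i\theta}\zeta)|^2d\theta\ge c|\zeta|^2,\qquad|\zeta|\ge1 .
\end{equation}

On the part $|z|>1$ of the sphere, $|U|=|z|^{-1}e^{(|z|^2-1)/2}$. Integrating first over the rotations and using (\ref{E:mean}), we see that the integral of $|g\circ U|^2$ diverges.

The boundary value of $W$ is $\zeta=x|x|+i(t+xy)$. Use $\zeta,y$ as coordinates on the part of the sphere where $|\zeta|>1$ and $|y|<|\zeta|^{1/2}$. There $|w+\frac12|\le4|\zeta|$ and $dx\,dt\ge\frac12|\zeta|^{-1/2}dA(\zeta)$, where $dA$ is the planar area. So the integral of $|g\circ W|^2$ is at least a constant times
$$\int_{|\zeta|>1}|g(\zeta)|^2|\zeta|^{-4}dA(\zeta),$$
which is infinite by (\ref{E:mean}).

Finally, $|x|,|y|,s\le\sqrt{2\Re w}$ in the ball, so $|W|\le5|w|\le5/|1-z_1|$. The $L^p$ means of the last function are bounded for $p<2$ (\cite{R}, 1.4.10). This proves Theorem \ref{T:hardy}.

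\section{Concluding remarks}\label{S:concl}
\begin{itemize}
\item
Theorem \ref{T:hardy} gives a test for holomorphic extension from the sphere. Let $\mathcal P$ be the invariant Poisson integral and $f\in L^2(\partial B^2)$. Then $\mathcal P[f^2]=\mathcal P[f]^2$ if and only if $f$ or $\bar f$ is the boundary value of a function in the holomorphic Hardy space $H^2(B^2)$.

\item
Every exceptional solution in $B^2$ extends continuously to the closed ball with one boundary point removed, and is unbounded near that point. So one singular point is all that separates the counterexamples from the affirmative answer.

\item
Our proof uses that $e_0^\perp$ is the sum of two complex lines, and does not apply for $n\ge3$. The example for $n\ge3$ quoted in Section \ref{S:intro} is unbounded as well, which suggests the following.
\begin{conjecture}
For every $n$, a bounded solution of (\ref{E:main}) is holomorphic or antiholomorphic.
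\end{conjecture}
\end{itemize}

\end{document}
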